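# The size and power of the $F$-test for arbitrary numbers of regressors and hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberger (2016) described how the local power of the $F$-test in a random design regression depends on the number $p$ of regressors and the number $q$ of restrictions. His result requires $\limsup p/n<1$ and, unless $(p-q)/n\to0$, Gaussian regressors. We remove both requirements, and we approximate the power uniformly over all alternatives. Under a moment bound on quadratic forms of the design, the test has asymptotically exact size for all $1\le q\le p+1<n$, and its power is given by a non-central $F$-distribution whenever $n-p+q\to\infty$. If $\limsup p/n<1$, it suffices that two Mahalanobis norms concentrate, and concentration of such norms is also necessary for the power formula to hold for all hypotheses. We also settle a conjecture of Steinberger: it is true for the power function and false for his central limit theorem.

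## 1 Introduction

Continuing the work of Zhong and Chen (2011) and Wang and Cui (2013), Steinberger (2016) studied the $F$-statistic $F_n$ for $q$ linear restrictions in a regression with an intercept, $p$ random regressors and $n$ observations. Put $m=n-p-1$ and $N=m+q$, and let $\Delta_\gamma$ be the scaled squared distance of the coefficient vector $\gamma$ from the null hypothesis. His main theorem states that
$$
\Big(\frac2q+\frac2m\Big)^{-1/2}(F_n-1)-\Delta_\gamma\sqrt{\frac{mN}{2q}}\ \xrightarrow{w}\ \mathcal N(0,1) \tag{1.1}
$$
if $\limsup p/n<1$, $q\to\infty$ and $\Delta_\gamma=o(q/n)$. It also needs either $(p-q)/n\to0$ or a Gaussian design, and he conjectured that this last restriction is unnecessary. His companion result for fixed $q$ assumes Gaussian design and covers only alternatives against which the power is asymptotically trivial.

We prove that, with $f^*$ the usual critical value,
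$$
\sup_{\gamma}\Big|\mathbb P_\gamma(F_n>f^*)-\mathbb P\big(F_{q,m}(N\Delta_\gamma)>f^*\big)\Big|\ \longrightarrow\ 0 \tag{1.2}
$$
for two large classes of non-Gaussian designs. For the first class, $p/n$ stays away from one, and the main condition is a thin-shell property, for which we also prove a converse. For the second class, the only restriction on the dimensions is $N\to\infty$, which is needed even for Gaussian data. Thus $p/n$ may tend to one, and either $q$ or $m$ may be fixed. The size is asymptotically exact even if both are fixed.

Most related work on the $F$-test concerns its size. Calhoun (2011), Anatolyev (2012) and Anatolyev and Yaskov (2017) relate the size to the dispersion of the leverage values when $\lim p/n<1$. Xia et al. (2026) bound the size distortion by distances to rotationally invariant models. Anatolyev and Sølvsten (2023) and Lim et al. (2026) construct different tests that allow for heteroskedasticity. Leeb and Steinberger (2019) give a local non-central $F$ approximation for the overall test in misspecified models.

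The main difficulty in (1.2) is the non-centrality parameter, which is determined by a quadratic form in an inverse sample covariance matrix. Such forms are treated by El Karoui and Kösters (2011) in the presence of shrinkage, and by Bloemendal et al. (2014) for independent entries. The closest results are those of Fan et al. (2026) and Ma and Misiakiewicz (2026). They assume that all quadratic forms concentrate with overwhelming probability, and they stay away from the hard edge of the spectrum, which is the region that matters when $p/n\to1$.

Our proof adds the observations one at a time while reducing a ridge penalty. This device goes back to the barrier method (Batson, Spielman and Srivastava, 2012; Srivastava and Vershynin, 2013), and was used in martingale form by Cheng and Montanari (2024). What is new here is its control under a thin-shell condition alone, and, under a weak moment bound, down to the hard edge.

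Section 2 contains the main results, Section 3 their converses and counterexamples, and Section 4 a discussion of the assumptions. Proofs are in Section 5, with four lemmas postponed to the appendices.

## 2 Model and main results

For each $n$, let $(y_i,x_i)$, $i\le n$, be i.i.d. in $\mathbb R\times\mathbb R^p$ with
$$
y_i=(1,x_i')\gamma+\varepsilon_i,\qquad \mathbb E[\varepsilon_i|x_i]=0,\qquad \operatorname{Var}[\varepsilon_i|x_i]=\sigma^2\in(0,\infty).
$$
All quantities may depend on $n$. When $\gamma$ varies, the law of $(x_i,\varepsilon_i)$ is held fixed. We assume that $d=p+1<n$ and that $S=\mathbb E[(1,x_1')'(1,x_1')]$ is positive definite.

The hypothesis is $H_0:R_0\gamma=r_0$, where $R_0$ is $q\times d$ of rank $q\ge1$. It may involve the intercept. Set
$$
m=n-d,\quad N=m+q,\quad \Delta_\gamma=\frac{(R_0\gamma-r_0)'(R_0S^{-1}R_0')^{-1}(R_0\gamma-r_0)}{\sigma^2},\quad \lambda=N\Delta_\gamma .
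$$
In terms of the restricted and unrestricted residual sums of squares, $F_n=(m/q)(\mathrm{RSS}_0-\mathrm{RSS})/\mathrm{RSS}$. We put $F_n=0$ if $\mathrm{RSS}=0$ or the design is rank deficient. We write $F_{q,m}(\lambda)$ for a non-central $F$ variable, and $f^*$ for the $1-\nu$ quantile of $F_{q,m}(0)$, where $\nu\in(0,1)$ is fixed.

The standardized regressors $u_i=S^{-1/2}(1,x_i')'$ satisfy $\mathbb E[u_iu_i']=I_d$. In these coordinates, the directions left free by $H_0$ form the subspace $L_0=S^{1/2}\ker R_0$, of dimension $n-N$. For a subspace $L\subseteq\mathbb R^d$ with orthogonal projection $\Pi_L$, define the thin-shell parameter
$$
\theta(L)=\Big(\mathbb E\min\Big\{1,\ n^{-2}\big(\|\Pi_Lu_1\|^2-\dim L\big)^2\Big\}\Big)^{1/2}.
$$
The design conditions (D1), (D2) and the error conditions (E1), (E2) are listed in Section 2.1.

**Theorem 2.1.** *Suppose that (D1) holds together with (E1) or (E2), or that (D2) holds together with (E1).*

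*(a) If $H_0$ is true, or if $N\to\infty$ and $\lambda=O(\sqrt{qN/m})$, then*
$$
\sup_{x\in\mathbb R}\big|\mathbb P(F_n\le x)-\mathbb P(F_{q,m}(\lambda)\le x)\big|\to0. \tag{2.1}
$$

*(b) If $N\to\infty$, then (1.2) holds, with the supremum taken over all $\gamma\in\mathbb R^d$.*

*(c) Under (D1), the convergence (2.1) holds whenever $\Delta_\gamma\to0$ and $\theta(L_0)\lambda=o(\sqrt{q+\lambda})$. In particular, if $\theta(L_0)=O(n^{-1/2})$, it holds whenever $\Delta_\gamma\to0$.*

**Corollary 2.2.** *If, in addition, $\min(q,m)\to\infty$, then*
$$
\sup_\gamma\Big|\mathbb P_\gamma(F_n>f^*)-\Phi\Big(-\Phi^{-1}(1-\nu)+\Delta_\gamma\sqrt{mN/(2q)}\Big)\Big|\to0.
$$

*Proof.* If $x=\Delta_\gamma\sqrt{mN/(2q)}$ is bounded, then $\lambda=o(q)$. The central limit theorem for the two $\chi^2$ variables then gives $(2/q+2/m)^{-1/2}(F_{q,m}(\lambda)-1)-x\to\mathcal N(0,1)$. The power of $F_{q,m}(\lambda)$ and its normal approximation both increase to one with $x$, so their difference vanishes uniformly in $x\ge0$. Now apply (1.2). ∎

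**Remark 2.3** (Comparison with the earlier theorem). Steinberger's assumptions imply (D1) and (E2) for every $R_0$; see Section 4. Corollary 2.2 therefore proves his conjecture for the power function, with no restriction on the alternative.

Theorem 2.1 also contains all three cases of his Theorem 2.1, because his Lemma C.8 turns (2.1) into (1.1). In his first case $\theta(L_0)=0$, and in his Gaussian case $\theta(L_0)=O(n^{-1/2})$, so (c) applies. In his second case $\Delta_\gamma=O(\sqrt q/n)$, so (a) applies. For Gaussian design and fixed $q$, part (c) enlarges his range $\Delta_\gamma=o(1/n)$ to $\Delta_\gamma=o(1)$.

### 2.1 Technical conditions

We use $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\xi\|_r=(\mathbb E|\xi|^r)^{1/r}$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. Let $U=[u_1,\dots,u_n]'$ and $\kappa_i=\mathbb E[(\varepsilon_i/\sigma)^4|x_i]$.

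**(D1)** $\limsup p/n<1$, $\ \sup_{\|a\|=1}\mathbb E(a'u_1)^4=O(1)$, $\ \theta(\mathbb R^d)\to0$ and $\theta(L_0)\to0$.

**(D2)** $\mathbb P(\operatorname{rank}U=d)\to1$, and there are constants $r>2$ and $K$ such that, for all symmetric $M$,
$$
\|u_1'Mu_1-\operatorname{tr}M\|_r\le K\|M\|_F. \tag{2.2}
$$

**(E1)** $\max_i\kappa_i=O_{\mathbb P}(1)$.

**(E2)** $\max_i\kappa_i=O_{\mathbb P}(q)$, and $\kappa_i\le B_n\tilde\kappa_i$ for all $i$, where $B_n=O_{\mathbb P}(1)$ and $\max_i\mathbb E\tilde\kappa_i^{1+c}=O(1)$. Moreover, $\mathbb P(\|\Pi u_1\|^2>t)\le Ct^{-1-c}$ for every orthogonal projection $\Pi$ and every $t>C\operatorname{rank}\Pi$.

Taking $M=aa'$ shows that (D2) also bounds the fourth moments of $a'u_1$. Under either design condition, the Paley–Zygmund inequality therefore gives
$$
\mathbb P(|a'u_1|\ge\|a\|/2)\ge c\qquad\text{for all }a\in\mathbb R^d. \tag{2.3}
$$

## 3 The limits of the approximation

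Our first converse shows that thin-shell concentration is exactly what the power formula requires.

**Theorem 3.1.** *Suppose that $\limsup p/n<1$, $\sup_{\|a\|=1}\mathbb E(a'u_1)^4=O(1)$ and $\mathbb P(\operatorname{rank}U=d)\to1$. Let the errors be Gaussian and independent of the design.*

*(a) Relation (1.2) holds for every sequence of hypotheses with $q=1$ if and only if $\theta(\mathbb R^d)\to0$.*

*(b) Relation (1.2) holds for every sequence of hypotheses if and only if $\sup_L\theta(L)\to0$.*

The next result shows that the rate condition in Theorem 2.1(c) is sharp in order, and disproves the conjectured extension of (1.1).

**Theorem 3.2.** *Let $\eta\to0$ and $\sqrt n\,\eta\to\infty$. There are models satisfying all of Assumptions (A1) and (A2) of Steinberger (2016), with $p/n\to1/2$, $q/n\to1/4$ and $\theta(L_0)\asymp\eta$, that have the following property. Along a certain direction of alternatives, whenever $\Delta_\gamma\to0$ and $\sqrt n\,\eta\Delta_\gamma\to\infty$, the left side of (1.1) tends to $-\infty$ in probability and the distance in (2.1) tends to one.*

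By Theorem 2.1(c), the same distance tends to zero if $\sqrt n\,\eta\Delta_\gamma\to0$. There is no conflict with (1.2), since the power tends to one at the alternatives of Theorem 3.2.

**Remark 3.3** (Bounded $N$). The condition $N\to\infty$ cannot be dropped from Theorem 2.1(b). For Gaussian data with an untested intercept, the conditional non-centrality parameter is distributed as $\Delta_\gamma\chi^2_N$. For fixed $q$ and $m$, the integration argument in the proof of Theorem 3.1 shows that (1.2) would force $\chi_N^2/N$ to be constant. We do not determine the power for bounded $N$ and non-Gaussian design.

## 4 Discussion of the assumptions

*Steinberger's conditions.* His Assumption (A1) postulates $x_1=\mu+\Gamma z$, where $z$ is centered and isotropic and has marginals with bounded fourth moments. Among other things, it requires $\operatorname{Var}[z'Mz]=O(\operatorname{tr}M^2)+o(1)(\operatorname{tr}M)^2$, and the tail bound of (E2) for $z$.

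Up to an orthogonal transformation, $u_1=(1,(Tz)')'$ with $TT'=I_p$. Thus, for a projection $\Pi$, we have $u_1'\Pi u_1=b_0+2b'z+z'Mz$ with $\|b\|\le1$, $0\preceq M\preceq I$ and $\operatorname{rank}M\le\operatorname{rank}\Pi$. The variance of this expression is $o(n^2)$, which gives (D1) when $\limsup p/n<1$. Also $u_1'\Pi u_1\le2+2z'Mz$, which transfers the tail bound to $u_1$. His Assumption (A2) gives the rest of (E2), with $o_{\mathbb P}(\sqrt q)$ in place of $O_{\mathbb P}(q)$.

*Condition (D1).* This condition is much weaker than concentration of all quadratic forms. Following an example of Adamczak (2011), let $x_1$ equal $\sqrt2(g',0)'$ or $\sqrt2(0,g')'$ with equal probability, where $g\sim\mathcal N(0,I_{p/2})$ and $\lim p/n\in(0,1)$. Then every two-sided $t$-test obeys (1.2). By Theorem 3.1(b), some other sequence of $F$-tests does not.

*Condition (D2).* By Theorem 2 of Whittle (1960), (2.2) holds if $x_1=\mu+\Gamma z$ and $z$ has independent standardized entries with bounded moments of order $2r>4$. It also holds for all log-concave designs. Indeed, the preprint of Letwin (2026) shows that $\operatorname{Var}[z'Mz]\le C\|M\|_F^2$ for isotropic log-concave $z$, and all moments of a quadratic polynomial in such a vector are comparable (Carbery and Wright, 2001).

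The rank condition is automatic if $x_1$ has a density. It also follows from (2.2) if $m\to\infty$. If the span of the rows drawn so far has codimension $j\ge1$, the next row falls into it with probability at most $\min(1-c,K^rj^{-r/2})$. The expected total number of such rows is therefore bounded, and $\mathbb P(\operatorname{rank}U<d)\le C/m$.

*The exponent $r=2$ is not sufficient.* With probability $1-1/n$, let $x_1$ be standard normal. Otherwise, let $x_1=(0,\dots,0,\pm n^{1/4})'$ with a random sign. Then $S$ is diagonal with $\|S-I\|_F\to0$. On the rare event we have $|u_1'Mu_1-\operatorname{tr}M|\le C\sqrt n\|M\|_F$, so (2.2) holds with $r=2$.

Take Gaussian errors and $m=\lfloor n^{1/4}\rfloor$, and test the last coefficient at $\Delta_\gamma=n^{-3/8}$. The design has full rank with probability tending to one. With probability bounded away from zero, the sample contains rare rows of both signs, and then the conditional non-centrality parameter is at least $\sqrt n\Delta_\gamma\to\infty$. Since $N\Delta_\gamma\to0$, (1.2) fails.

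## 5 Proofs of main results

### 5.1 Outline

For a subspace $L\subseteq\mathbb R^d$, let $Q_L$ be the orthogonal projection of $\mathbb R^n$ onto $(UL)^\perp$. Put $Q=Q_{\mathbb R^d}$, $Q_0=Q_{L_0}$ and $P=Q_0-Q$.

If $R_0\gamma_0=r_0$, the component of $S^{1/2}(\gamma-\gamma_0)/\sigma$ orthogonal to $L_0$ equals $\sqrt{\Delta_\gamma}\,a$ for a unit vector $a\perp L_0$. Define
$$
e=Q_0Ua,\qquad D=\|e\|^2,\qquad \hat\lambda=\Delta_\gamma D,\qquad Z=(\varepsilon_1,\dots,\varepsilon_n)'/\sigma .
$$
If $U$ has full rank, then $P$ and $Q$ have ranks $q$ and $m$, $Pe=e$, and
$$
F_n=\frac mq\,\frac{\|PZ+\sqrt{\Delta_\gamma}\,e\|^2}{\|QZ\|^2}\qquad\text{whenever }QZ\ne0.
$$
We first replace $Z$ by a Gaussian vector, and then $\hat\lambda$ by $\lambda$.

Call a sequence of random weight vectors $\pi\in[0,\infty)^n$ with $\sum_i\pi_i\le1$ *spread* if
$$
\lim_{B\to\infty}\limsup_{n\to\infty}\mathbb E\sum_i(\pi_i-B/n)_+=0.
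$$
The weights in the next proposition are set to zero if $U$ is rank deficient.

**Proposition 5.1.** *Under (D1) or (D2), $U$ has full rank with probability tending to one, and the following hold for every sequence of unit vectors $a\perp L_0$.*

*(i) $Q_{nn}-m/n\to0$ and $P_{nn}-q/n\to0$ in probability.*

*(ii) The weights $(Q_{ii}/m)$ and $(P_{ii}/q)$ are spread.*

*(iii) If $N\to\infty$, then $(e_i^2/D)$ is spread and $D/N\to1$ in probability. Under (D1), $D/N-1=O_{\mathbb P}(n^{-1/2}+\theta(L_0))$.*

*(iv) Under (D1) and (E2), $\mathbb E\sum_i(P_{ii}-Bq/n)_+\le CB^{-c}+o(1)$ for all large $B$.*

Section 5.2 deduces Theorem 2.1 from this proposition, and Section 5.3 proves the proposition.

### 5.2 The noise term

We use the following inequality of Carbery and Wright (2001). For a non-zero polynomial $f$ of degree at most two and a standard normal vector $g$,
$$
\mathbb P\big(|f(g)|\le h\|f(g)\|_2\big)\le C\sqrt h,\qquad h>0, \tag{5.1}
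$$
with an absolute constant $C$. The next lemma, proved in Appendix A, is a variant of the invariance principle of Rotar' (1979) and Mossel, O'Donnell and Oleszkiewicz (2010).

**Lemma 5.2.** *Let $Z_i$ be independent with mean zero, variance one and fourth moments $\kappa_i<\infty$. Let $f(z)=z'Mz+2b'z+b_0$ with $M$ symmetric, and set*
$$
W^2=\|M\|_F^2+\|b\|^2+(\operatorname{tr}M+b_0)^2>0,\qquad \pi_i=\big((M^2)_{ii}+b_i^2\big)/W^2 .
$$
*For every $B\ge3$ we have $|\mathbb P(f(Z)\le0)-\mathbb P(f(g)\le0)|\le C\delta^{1/7}$, where $C$ is absolute and*
$$
\delta=\frac1W\Big(\sum_i\kappa_iM_{ii}^2\Big)^{1/2}+\Big(\sum_i\pi_i\mathbf 1\{\kappa_i>B\}\Big)^{1/2}+B^{3/2}\max_i\pi_i^{1/2}.
$$

Suppose that $H_0$ is true or $N\to\infty$. Conditionally on a design of full rank, we apply the lemma to
$$
f_t(z)=\|Pz+\sqrt{\Delta_\gamma}\,e\|^2-t\|Qz\|^2,\qquad t\ge0 .
$$
Here $M=P-tQ$, the mean is $\bar f=q+\hat\lambda-tm$, and $W^2=q+t^2m+\hat\lambda+\bar f^2$. In particular,
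$$
q+\hat\lambda\le\min\{W^2,\ 2\sqrt m\,W\}. \tag{5.2}
$$

*The last two terms of $\delta$.* We have $\pi_i\le P_{ii}/q+Q_{ii}/m+e_i^2/D$, where the last term is absent under $H_0$. Each of these weight vectors $\pi^*$ is spread, so $\max_i\pi_i^*\to0$ in probability. Moreover, with $\bar\kappa=n^{-1}\sum_i\kappa_i=O_{\mathbb P}(1)$,
$$
\sum_i\pi^*_i\mathbf 1\{\kappa_i>B\}\le\sum_i(\pi_i^*-\sqrt B/n)_++\bar\kappa/\sqrt B .
$$
Thus both terms vanish in probability, uniformly in $t$, as $n\to\infty$ and then $B\to\infty$.

*The first term of $\delta$.* Let $J_P=q^{-1}\sum_i\kappa_i(P_{ii}-q/n)^2$, and define $J_Q$ in the same way with $Q$ and $m$. For every $B>0$,
$$
J_P\le\frac{B+1}n\sum_i\kappa_i|P_{ii}-q/n|+\max_i\kappa_i\sum_i(P_{ii}/q-B/n)_+ .
$$
The first summand is $o_{\mathbb P}(1)$ by Proposition 5.1(i) and exchangeability, using Hölder's inequality under (E2). The second is small for large $B$, by (ii) under (E1) and by (iv) under (E2). Hence $J_P=o_{\mathbb P}(1)$. Likewise $J_Q=o_{\mathbb P}(1)$; under (D1), its second summand is zero for large $B$. Consequently, uniformly in $t$,
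$$
\sum_i\kappa_iM_{ii}^2\le o_{\mathbb P}(1)(q+t^2m)+3\bar\kappa\,(q-tm)^2/n. \tag{5.3}
$$
By (5.2), $(q-tm)^2\le2\bar f^2+2\hat\lambda^2\le2W^2(1+\min\{\hat\lambda,4m\})$. So the first term of $\delta$ vanishes uniformly in $t$, provided that
$$
\min\{\hat\lambda,m\}=o_{\mathbb P}(n). \tag{5.4}
$$

The events $\{F_n\le tm/q\}$ and $\{f_t(Z)\le0\}$ can differ only where $f_{t'}(Z)>0$ for all $t'$. This has negligible probability, because our approximation is uniform and $\mathbb P(f_{t'}(g)>0|U)\to0$ as $t'\to\infty$. Under (5.4), therefore, the Kolmogorov distance between the conditional law of $F_n$ and that of $F_{q,m}(\hat\lambda)$ is $o_{\mathbb P}(1)$.

*Replacing $\hat\lambda$ by $\lambda$.* The distribution function of $F_{q,m}(\lambda)$ is determined by the signs of
$$
(g_1+\sqrt\lambda)^2+\sum_{1<i\le q}g_i^2-t\sum_{q<i\le N}g_i^2,\qquad t\ge0 .
$$
By (5.2) with $\lambda$ in place of $\hat\lambda$, the second moment of this polynomial is at least $(\lambda+qN/m)/5$. Changing $\lambda$ to $\hat\lambda$ changes it by at most $|\hat\lambda-\lambda|+2|\hat\lambda-\lambda|^{1/2}$ in $L^2$. By (5.1) and Markov's inequality, (2.1) thus follows from (5.4) and
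$$
\hat\lambda-\lambda=\lambda(D/N-1)=o_{\mathbb P}\big(\sqrt{\lambda+qN/m}\big). \tag{5.5}
$$

*Proof of Theorem 2.1.* Under $H_0$, (5.4) and (5.5) are trivial. In the other case of (a), $\lambda=O(n/\sqrt m)$, so $\min\{\lambda,m\}=O(n^{2/3})$. Both conditions then follow from Proposition 5.1(iii). In (c) they follow from the rate in (iii), since $\lambda=o(n)$ and $\lambda/\sqrt n\le\sqrt{\lambda\Delta_\gamma}$.

For (b), take any sequence of alternatives. By (a) and a subsequence argument, we may assume that $\lambda/\sqrt{qN/m}\to\infty$. Let $t=f^*q/m$. The central $F$-distributions form a tight family, so $f^*=O(1)$ and $q+t^2m=O(qN/m)$. Under the Gaussian null, $f_t$ is positive with probability $\nu\in(0,1)$, so Chebyshev's inequality gives $(q-tm)^2=O(qN/m)$.

Thus $f_t(Z)$ has conditional mean $\lambda(1+o_{\mathbb P}(1))$. By (5.3), its conditional variance is $O_{\mathbb P}(\lambda+qN/m)=o_{\mathbb P}(\lambda^2)$. Hence $\mathbb P(f_t(Z)>0)\to1$. Also $\mathbb P(QZ=0)\to0$ by the null case of (a), because this event does not depend on $\gamma$ and forces $F_n=0$. The power therefore tends to one. The same Chebyshev bound shows that $\mathbb P(F_{q,m}(\lambda)>f^*)\to1$. ∎

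### 5.3 The non-centrality term and the leverage values

Fix a subspace $L$ of dimension $\ell$. We regard $v_i=\Pi_Lu_i$ as an isotropic vector in $L\cong\mathbb R^\ell$, and put $A_j=\sum_{i\le j}v_iv_i'$. For a real number $s\ge1$, define
$$
\tau=n+s-\ell,\qquad \beta=\frac{\tau}{n+s},\qquad s_j=n+s-j,
$$
$$
G_j=(A_j+s_j\beta I)^{-1},\qquad H_j=(A_{j-1}+s_j\beta I)^{-1},\qquad \rho_j=\frac1{\beta(1+v_j'H_jv_j)} .
$$
If $\ell=0$, then $\beta=\rho_j=1$, and all claims about these quantities are trivial.

For a unit vector $a\in L$, let $X_j(a)=\tau a'G_ja$, so that $X_0(a)=1$. We have
$$
G_{j-1}=H_j-\beta H_j(I+\beta H_j)^{-1}H_j,\qquad G_j=H_j-\beta\rho_jH_jv_jv_j'H_j .
$$
It follows that
$$
X_j-X_{j-1}=w_j\xi_j,\qquad w_j=\tau\beta\|H_ja\|^2,\qquad \xi_j=1-\zeta_j^2\rho_j-\delta_j, \tag{5.6}
$$
where $\zeta_j=v_j'H_ja/\|H_ja\|$ and $0\le\delta_j\le\beta\|H_j\|\le1/s_j$. Both $w_j$ and $\delta_j$ are measurable with respect to $\mathcal F_{j-1}=\sigma(v_1,\dots,v_{j-1})$. Also $\mathbb E[\zeta_j^2|\mathcal F_{j-1}]=1$ and $\mathbb E[\zeta_j^4|\mathcal F_{j-1}]\le C$.

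Two observations connect this process to the test. The first is as in the proof of Lemma 6.3 of Steinberger (2016). With $V=[v_1,\dots,v_n]'$ and $\alpha=s\beta$, we have $Q_L\preceq\alpha(VV'+\alpha I)^{-1}$, and the last diagonal entry of this matrix is $\beta\rho_n$. So $(Q_L)_{nn}\le\beta\rho_n$, while $\mathbb E(Q_L)_{nn}\ge(n-\ell)/n$ by exchangeability. Therefore
$$
s=o(n-\ell)\ \text{ and }\ \mathbb E|\rho_n-1|\to0\quad\Longrightarrow\quad \mathbb E\Big|\frac{n(Q_L)_{nn}}{n-\ell}-1\Big|\to0. \tag{5.7}
$$

For the second observation, take $L=L_0\oplus\mathbb Ra$ and define
$$
D(\alpha)=\min\{b'(A_n+\alpha I)b:\ b\in L,\ a'b=1\}.
$$
Then
$$
D(0)=D,\qquad D(s\beta)=(N+s-1)/X_n(a). \tag{5.8}
$$

#### 5.3.1 The case of Condition (D1)

Choose $c_0\in(0,1)$ with $d\le(1-c_0)n$ for large $n$. The next two lemmas use only this bound, the bound on fourth moments, and their stated hypotheses. They are proved in Appendix B.

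**Lemma 5.3.** *If $1\le s\le n$ and $\mathbb P(\|H_j\|>B/n)\le Bn^{-5}$ for all $j\le n$ and some constant $B$, then*
$$
\sup_{\|a\|=1}\|X_n(a)-1\|_2+\|\rho_n-1\|_2\le C\big(n^{-1/2}+\theta(L)\big).
$$

**Lemma 5.4.** *If $\theta(L)\to0$ and $n_2=\lfloor(1-c_0/3)n\rfloor$, then $\mathbb P(\lambda_{\min}(A_{n_2})<cn)\le e^{-cn}$ for large $n$.*

Since $\theta(L_0\oplus\mathbb Ra)\le\theta(L_0)+C/n$, Lemma 5.4 applies to $\mathbb R^d$, $L_0$ and $L_0\oplus\mathbb Ra$. In particular, $U$ has full rank with probability tending to one.

Lemma 5.3 now applies with $s=1$. Indeed, $s_j\ge c_0n/3$ for $j\le n_2$, and $H_j^{-1}\succeq A_{n_2}$ for $j>n_2$. Part (i) of the proposition follows from (5.7). The rate in (iii) follows from (5.8) and the inequalities $D\le D(\beta)\le D(1+1/\lambda_{\min}(A_n))$.

The weights $Q_{ii}/m\le C/n$ are clearly spread. For $P$, let $A=\sum_{i<n}u_iu_i'$, and work on the event $\lambda_{\min}(A)\ge cn$, which is independent of $u_n$. Let $C_L$ be the inverse of the compression of $A$ to $L$, extended by zero. Then $(Q_L)_{nn}=1/(1+u_n'C_Lu_n)$, and $A^{1/2}C_LA^{1/2}$ is the projection onto $A^{1/2}L$. So $A^{-1}-C_{L_0}$ has rank $q$ and lies between $0$ and $A^{-1}$. This gives
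$$
nP_{nn}\le n\,u_n'(A^{-1}-C_{L_0})u_n\le C\|\Pi u_n\|^2
$$
for a projection $\Pi$ of rank $q$ that is independent of $u_n$. Since $\mathbb E\|\Pi u_n\|^4\le Cq^2$,
$$
\mathbb E\sum_i(P_{ii}/q-B/n)_+=\mathbb E(nP_{nn}/q-B)_+\le C/B+ne^{-cn}.
$$
This proves (ii). Integrating the tail bound of (E2) instead proves (iv). Finally, $ee'/D=Q_0-Q_{L_0\oplus\mathbb Ra}$, so the same argument inside $L_0\oplus\mathbb Ra$ shows that $(e_i^2/D)$ is spread.

#### 5.3.2 The case of Condition (D2)

We may assume $r\le3$. Put $\varpi=r/2-1\in(0,1/2]$. Now $\beta$ may be very small, so $\rho_j$ has no useful deterministic bound. The following lemma, proved in Appendix B, supplies a substitute.

**Lemma 5.5.** *Under (2.2), for all $L$, all $s\ge1$ and all $j\le n$,*
$$
\mathbb P(\rho_j>2)\le Cs_j^{-1-\varpi},\qquad \mathbb E[\rho_j\mathbf 1\{\rho_j>2\}]\le Cs_j^{-\varpi}\Big(\frac1{s_j}+\frac1\tau\Big),\qquad \mathbb E|\rho_j-1|\le Cs_j^{-\varpi}.
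$$

In particular, the conclusion of (5.7) holds whenever $n-\ell\to\infty$; take $s=\sqrt{n-\ell}$.

*Step 1: if $s\to\infty$, then $X_n(a)\to1$ in probability.* Since $H_j\preceq2G_{j-1}$, the predictable ratio $\tilde w_j=w_j/X_{j-1}$ is at most $2/s_j$. By (5.6), $X_n=\prod_j(1+\tilde w_j\xi_j)$.

Outside an event of probability $Cs^{-\varpi}$, all $\rho_j$ are at most two. There $\xi_j=(1-\zeta_j^2)+\xi_j'$, where $\xi_j'=\zeta_j^2(1-\rho_j)\mathbf 1\{\rho_j\le2\}-\delta_j$. By the Cauchy–Schwarz inequality,
$$
\mathbb E|\xi_j'|\le C(\mathbb E|\rho_j-1|)^{1/2}+1/s_j\le Cs_j^{-\varpi/2}.
$$
Thus $\mathbb E\sum_j\tilde w_j|\xi_j'|\le Cs^{-\varpi/2}$. The martingale differences $\tilde w_j(1-\zeta_j^2)$ have total variance at most $C/s$. Hence $\sum_j\tilde w_j\xi_j$ and $\sum_j\tilde w_j^2\xi_j^2$ tend to zero in probability, and the product tends to one.

*Step 2: if $N\to\infty$, then $D/N\to1$ in probability.* Take $L=L_0\oplus\mathbb Ra$ and $s=\sqrt N$. Step 1 and (5.8) give $D\le D(s\beta)=(1+o_{\mathbb P}(1))N$. On the event of full rank, let $\hat b$ be the minimizer defining $D(0)$. We claim that
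$$
\|\hat b\|^2=O_{\mathbb P}(n/N). \tag{5.9}
$$

Add an independent observation $u_{n+1}$, and mark quantities of the enlarged sample by $+$. The upper bound just proved and (5.7) give $D^+=O_{\mathbb P}(N)$ and $(Q_0^+)_{n+1,n+1}=(1+o_{\mathbb P}(1))N/n$. By exchangeability, $\mathbb E[(e^+_{n+1})^2/D^+]\le1/(n+1)$, with $0/0=0$. So $(e_{n+1}^+)^2=O_{\mathbb P}(N/n)$. The leave-one-out identity
$$
e^+_{n+1}=(Q_0^+)_{n+1,n+1}\,\hat b'u_{n+1}
$$
now yields $(\hat b'u_{n+1})^2=O_{\mathbb P}(n/N)$. As $\hat b$ is independent of $u_{n+1}$, (2.3) gives (5.9).

For every $\alpha>0$ we have $0\le D(\alpha)-D\le\alpha\|\hat b\|^2$. For $\alpha=s\beta\le2N^{3/2}/n$, this bound is $O_{\mathbb P}(\sqrt N)$, which completes the step.

*Step 3: if $N\to\infty$, then $(e_i^2/D)$ is spread.* Fix $\delta\in(0,1)$. Let $V,\beta,\tau,\rho_n$ now refer to $L_0$ and $s=\delta N$, so that $n\beta\le\tau\le2N$. Put
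$$
\alpha=s\beta,\qquad Q^\alpha=\alpha(VV'+\alpha I)^{-1},\qquad e^\alpha=Q^\alpha Ua .
$$
The vector $e^\alpha$ is the residual of the ridge regression of $Ua$ on $V$, and $D(\alpha)=\alpha+a'U'Q^\alpha Ua\ge\|e^\alpha\|^2$.

We bound $e_n^\alpha$ in two ways. By Cauchy–Schwarz, $(e_n^\alpha)^2\le\beta\rho_nD(\alpha)$. By the leave-one-out identity, $e_n^\alpha=\beta\rho_n\tilde b'u_n$, where $\tilde b$ is the minimizer in $D(\alpha)$ computed from the first $n-1$ rows. It satisfies $\alpha\|\tilde b\|^2\le D(\alpha)$. Using the first bound when $\rho_n>2$ and the second otherwise, we obtain
$$
\frac{n(e_n^\alpha)^2}{D(\alpha)}\le\frac8\delta\,\frac{(\tilde b'u_n)^2}{\|\tilde b\|^2}+\tau\rho_n\mathbf 1\{\rho_n>2\}.
$$
The first term is bounded in $L^2$. By Lemma 5.5, the second has mean at most $Cs^{-\varpi}(1+2/\delta)\to0$. So the weights $(e_i^\alpha)^2/D(\alpha)$ are spread for each fixed $\delta$.

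Since $Q_0e^\alpha=e$, we have $\|e^\alpha-e\|^2\le D(\alpha)-D$. Therefore
$$
\sum_i\Big|\frac{(e_i^\alpha)^2}{D(\alpha)}-\frac{e_i^2}D\Big|\le3\Big(1-\frac D{D(\alpha)}\Big)^{1/2}\le3\min\Big\{1,\ \delta\,\frac{2N^2\|\hat b\|^2}{nD}\Big\}^{1/2}.
$$
By Step 2, the last fraction is $O_{\mathbb P}(1)$, and it does not depend on $\delta$. Letting $\delta\to0$ completes the proof of (iii).

*Step 4: parts (i) and (ii).* For any $L$ and $x\ge1$, take $s=x(n-\ell)$. Then $\beta\le2x(n-\ell)/n$, and Lemma 5.5 gives
$$
\mathbb P\big(n(Q_L)_{nn}/(n-\ell)>4x\big)\le Cx^{-1-\varpi}.
$$
Hence $((Q_L)_{ii}/(n-\ell))$ is spread. This bound also gives $(Q_L)_{nn}-(n-\ell)/n\to0$ in probability if $n-\ell$ is bounded, and (5.7) gives the same if $n-\ell\to\infty$. By subsequences, (i) follows.

It remains to show that $(P_{ii}/q)$ is spread, and again we may pass to subsequences. If $m$ is bounded, use $P_{ii}/q\le(1+m)(Q_0)_{ii}/N$.

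If $m\to\infty$, choose an orthonormal basis $a_1,\dots,a_q$ of $L_0^\perp$, and set $L_j=L_{j-1}\oplus\mathbb Ra_j$. Then $P=\sum_j(Q_{L_{j-1}}-Q_{L_j})$. The $j$-th summand is the matrix $ee'/D$ of the pair $(L_{j-1},a_j)$, and $n-\dim L_{j-1}\ge m$. Step 3 holds along every sequence of such pairs, and hence uniformly in $j$. By convexity of $x\mapsto(x-B/n)_+$, the average of these $q$ weight vectors is spread. This completes the proof of Proposition 5.1. ∎

### 5.4 The converse results

*Proof of Theorem 3.1.* Sufficiency follows from Theorem 2.1(b). For $q=1$, note that $\theta(L_0)\le\theta(\mathbb R^d)+C/n$.

For necessity, let $L$ be any sequence of non-zero subspaces in (b), and let $L=\mathbb R^d$ in (a). For unit vectors $a\in L$, consider a hypothesis with $L_0=L\cap a^\perp$. Then $N=n+1-\ell$ and $D=1/(a'A_n^{-1}a)$. Since $\mathbb ED\le n$, we may assume along a subsequence that $D/N$ converges weakly to some $\Lambda\ge0$, and that $q$ is constant or tends to infinity.

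The decreasing functions $h_n(x)=\mathbb P(F_{q,m}(x\sqrt{qN/m})\le f^*)$ then converge uniformly on $[0,\infty)$. Their limit $h$ is a non-central $\chi^2$ probability or a normal probability, so it is positive and continuous and decays exponentially.

At the alternative in direction $a$ with $\lambda=x\sqrt{qN/m}$, the acceptance probability is $\mathbb Eh_n(xD/N)+o(1)$. So (1.2) gives $\mathbb Eh(x\Lambda)=h(x)$ for all $x\ge0$. Integrating against $dx$ and $x\,dx$ yields $\mathbb E\Lambda^{-1}=\mathbb E\Lambda^{-2}=1$, that is, $\Lambda=1$. As the sequence $a$ was arbitrary, $Na'A_n^{-1}a\to1$ in probability, uniformly over deterministic unit vectors $a\in L$.

For an independent copy $v$ of $v_1$, it follows that $v'A_n^{-1}v=(1+o_{\mathbb P}(1))\|v\|^2/N$. Now $1/(1+v'A_n^{-1}v)$ is a diagonal entry of $Q_L^+$, whose mean is $N/(n+1)+o(1)$. Thus $Y=(N+\|v\|^2)/(n+1)$ satisfies $\mathbb EY=1$ and $\mathbb EY^{-1}\to1$. Hence $\mathbb E[(Y-1)^2/Y]\to0$, which implies $\theta(L)\to0$. ∎

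The last step is an equality case of Jensen's inequality. Related convexity arguments appear in Yaskov (2016), for the Marchenko–Pastur law, and in Mourtada (2022), for prediction risk.

*Proof of Theorem 3.2.* Let $p=\lfloor n/2\rfloor$ and $k=\lfloor n/4\rfloor$, and let the errors be standard normal and independent of the design. We may assume $\eta\le1/2$. Given a symmetric random sign $\varsigma_i$, let $x_i$ be centered Gaussian with covariance
$$
\operatorname{diag}(1+\eta\varsigma_i,\dots,1+\eta\varsigma_i,\ 1+\varsigma_i/2).
$$
Then $S=I$. The conditional mean of $x_1'Mx_1$ is $\operatorname{tr}M+\varsigma_1(\eta\operatorname{tr}M+(1/2-\eta)M_{pp})$. Hence
$$
\operatorname{Var}[x_1'Mx_1]\le C\operatorname{tr}M^2+2\eta^2(\operatorname{tr}M)^2 .
$$
The other parts of (A1) are a rank condition and moment and tail bounds for linear forms and projections. They hold because $x_1$ is conditionally Gaussian with covariance between $I/2$ and $3I/2$. Assumption (A2) is immediate.

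Let $H_0$ state that all coefficients vanish except those of the first $k$ regressors. Then $q/n\to1/4$ and $\theta(L_0)\asymp\eta$. Let $a$ be the direction of the last regressor. Given the signs and the first $k$ regressors, $D$ has variance $O(n)$ and mean $N+T/2$, where $T=\sum_i\varsigma_i(Q_0)_{ii}$.

Deleting an observation, and padding with zeros, changes $Q_0$ by a projection of rank at most one. So it changes $T$ by at most one, and the Efron–Stein inequality gives $\operatorname{Var}T\le n$.

Next, $(Q_0)_{nn}=1/(1+(1+\eta\varsigma_n)t)$, where $t\ge0$ is independent of $\varsigma_n$. By Proposition 5.1(i), $t\to1/3$ in probability. Therefore
$$
\mathbb ET=-n\eta\,\mathbb E\frac{t}{(1+t)^2-\eta^2t^2}=-\Big(\frac3{16}+o(1)\Big)n\eta ,
$$
and $D=N-(3/32+o_{\mathbb P}(1))n\eta$.

Given the design, $F_n\sim F_{q,m}(\Delta_\gamma D)$, so $F_n=1+\Delta_\gamma D/q+O_{\mathbb P}(n^{-1/2})$. Thus $\sqrt n(F_n-1-\lambda/q)\to-\infty$ in probability, while $\sqrt n(F_{q,m}(\lambda)-1-\lambda/q)$ is tight. The left side of (1.1) equals $(2/q+2/m)^{-1/2}(F_n-1-\lambda/q)$, so both claims follow. ∎

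## Appendix A. Proof of the auxiliary result of Section 5.2

*Proof of Lemma 5.2.* We may assume $W=1$ and $0<\delta\le1$. Obtain a multilinear polynomial $\tilde f$ from $f$ by replacing $\sum_iM_{ii}z_i^2$ with $\operatorname{tr}M$, and deleting every monomial that contains a variable with $\kappa_i>B$. By orthogonality of multilinear monomials and $\kappa_i\ge1$,
$$
\|f(Z)-\tilde f(Z)\|_2+\|f(g)-\tilde f(g)\|_2\le C\delta .
$$

Now replace the remaining $Z_i$ by $g_i$, one at a time. At step $i$, the coefficient of $z_i$ in $\tilde f$ is independent of $(Z_i,g_i)$ and has fourth moment at most $CB\pi_i^2$. For smooth $\phi$, Taylor's formula shows that this step changes $\mathbb E\phi(\tilde f)$ by at most $C\|\phi'''\|_\infty B^{3/2}\pi_i^{3/2}$. Since $\sum_i\pi_i\le1$,
$$
|\mathbb E\phi(f(Z))-\mathbb E\phi(f(g))|\le C(\|\phi'\|_\infty+\|\phi'''\|_\infty)\delta .
$$
Approximate $\mathbf 1_{(-\infty,0]}$ from above and below at scale $h\le1$. As $\|f(g)\|_2\ge1$, (5.1) bounds the total error by $C(h^{-3}\delta+h^{1/2})$. Take $h=\delta^{2/7}$. ∎

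## Appendix B. Proofs of auxiliary results of Section 5.3

*Proof of Lemma 5.3.* Here $\beta\ge c_0$ and $\tau\le2n$, so $\rho_j$ and $\|H_j\|$ are at most $1/c_0$. Thus $w_j\le C/n+Cn\mathbf 1\{\|H_j\|>B/n\}$, and the second term has $L^2$-norm at most $Cn^{-3/2}$.

Let $\phi_j=\sup_{\|a\|=1}\|X_j(a)-1\|_2$. Since $0\le\tau a'H_ja-X_{j-1}(a)\le w_j$, we have $\|\tau a'H_ja-1\|_2\le\phi_{j-1}+C/n$ for every unit vector $a$. Write $v_j=\|v_j\|\hat v_j$, where $\hat v_j$ is a unit vector independent of $H_j$. From $\beta(1+\ell/\tau)=1$ we obtain
$$
\frac1{\rho_j}-1=\frac{\|v_j\|^2-\ell}{n+s}+\frac{\|v_j\|^2}{n+s}\big(\tau\hat v_j'H_j\hat v_j-1\big).
$$
Also $|\rho_j-1|\le C\min\{1,|1/\rho_j-1|\}$. Condition on $v_j$, and distinguish whether or not $|\|v_j\|^2-\ell|\le n$. This gives
$$
\|\rho_j-1\|_2\le C\big(\theta(L)+\phi_{j-1}+1/n\big). \tag{B.1}
$$

In (5.6) we have $\mathbb E[\xi_j^2|\mathcal F_{j-1}]\le C$ and
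$$
|\mathbb E[\xi_j|\mathcal F_{j-1}]|\le C\,\mathbb E[(\rho_j-1)^2|\mathcal F_{j-1}]^{1/2}+\|H_j\|.
$$
Splitting $X_J-1$ into its martingale and predictable parts therefore yields
$$
\phi_J\le\frac C{\sqrt n}+\frac Cn\sum_{j\le J}\big(\theta(L)+\phi_{j-1}\big),\qquad J\le n .
$$
The discrete Gronwall inequality and (B.1) finish the proof. ∎

*Proof of Lemma 5.4.* We use a first batch of rows to confine the nearly singular directions to a small ellipsoid. On this ellipsoid we apply the small-ball method of Koltchinskii and Mendelson (2015) to a second batch.

Let $n_1=\lfloor(1-2c_0/3)n\rfloor$, and fix a small $\delta>0$. Apply Lemma 5.3 with sample size $n_1$ and $s=\delta n$. Its hypothesis holds deterministically, because $\|H_j\|\le1/(s\beta)$. With $\alpha=s\beta\in[c\delta n,\delta n]$ and $G=(A_{n_1}+\alpha I)^{-1}$, we obtain, for large $n$,
$$
\mathbb E\operatorname{tr}G=(1+o(1))\ell/\tau\le4/c_0 .
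$$
Changing one row changes $\operatorname{tr}G$ by at most $1/\alpha$. By McDiarmid's inequality, $\operatorname{tr}G\le5/c_0$ except with exponentially small probability. Condition on such a first batch.

Let $\mathcal T$ be the set of unit vectors $b$ with $b'A_{n_1}b\le\alpha$. Unit vectors outside $\mathcal T$ already satisfy the required bound, and those in $\mathcal T$ satisfy $b'G^{-1}b\le2\alpha$. Let $\psi(t)=\min\{|t|,1\}$. By (2.3), $\mathbb E\psi(b'v_i)\ge c_1>0$ for all unit vectors $b$. Put
$$
\Xi=\sup_{b\in\mathcal T}\sum_{n_1<i\le n_2}\big(\mathbb E\psi(b'v_i)-\psi(b'v_i)\big).
$$
By symmetrization with random signs $\varsigma_i$ and the contraction inequality,
$$
\mathbb E\,\Xi\le C\sqrt{2\alpha}\ \mathbb E\Big\|G^{1/2}\sum_{n_1<i\le n_2}\varsigma_iv_i\Big\|\le C\sqrt{\alpha n\operatorname{tr}G}\le C\sqrt\delta\,n,
$$
where $C$ does not depend on $\delta$. Choose $\delta$ so that this is at most $c_1(n_2-n_1)/4$. By McDiarmid's inequality, $\Xi\le c_1(n_2-n_1)/2$ except with exponentially small probability. On that event, Cauchy–Schwarz gives $b'A_{n_2}b\ge c_1^2(n_2-n_1)/4$ for all $b\in\mathcal T$. ∎

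*Proof of Lemma 5.5.* Fix $j$ and $\ell\ge1$, and write $s$ for $s_j$. Then $\beta=1-\ell/(j+s)$ and $\tau=(j+s)\beta\ge1$. Let $G=(A_j+s\beta I)^{-1}$, and let $G^{(i)}$ be the same matrix with $v_i$ left out. Put
$$
T=\beta(1+\operatorname{tr}G),\qquad T_i=\beta(1+\operatorname{tr}G^{(i)}),\qquad Y_i=\beta(1+v_i'G^{(i)}v_i).
$$
The variables $Y_i$, $i\le j$, are exchangeable, and $Y_j=1/\rho_j$.

We have $0\le T_i-T\le1/s$ and $\|\beta G^{(i)}\|_F^2\le T_i/s$. Applying (2.2) conditionally on $G^{(i)}$ shows that
$$
\omega_i:=\frac{|Y_i-T|}{\max\{1,T\}}\le\frac1s+\frac{2|Y_i-T_i|}{\max\{1,T_i\}}\qquad\text{satisfies}\qquad\|\omega_i\|_r\le Cs^{-1/2}.
$$
Next, $\sum_i(1-\beta/Y_i)=\operatorname{tr}(GA_j)=\ell-s\beta\operatorname{tr}G$. This rearranges to
$$
\frac1j\sum_{i\le j}\frac1{Y_i}-1=\frac s{j\beta}(T-1). \tag{B.2}
$$
We use only that the two sides have the same sign.

*First bound.* If $T<1$, then (B.2) and the inequality between harmonic and arithmetic means give $j^{-1}\sum_iY_i>1$. Hence $(1-T)_+\le j^{-1}\sum_i\omega_i$. Since $(1-Y_j)_+\le(1-T)_++\omega_j$, we obtain
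$$
\|(1-Y_j)_+\|_r\le Cs^{-1/2}. \tag{B.3}
$$
Markov's inequality gives $\mathbb P(\rho_j>2)\le Cs^{-r/2}=Cs^{-1-\varpi}$.

*Second bound.* For $1\le x<1/\beta$, choose $s'$ with $1-\ell/(j+s')=x\beta$. Then $s'\ge s+(x-1)\tau$. Increasing the ridge penalty increases $\beta\rho_j$, so $\rho_j\le x\rho_j'$, where $\rho_j'$ is defined with $s'$ in place of $s$. The first bound, applied to $\rho_j'$, gives
$$
\mathbb P(\rho_j>2x)\le C\big(s+(x-1)\tau\big)^{-1-\varpi}.
$$
For $x\ge1/\beta$ the left side is zero. Integration over $x\ge1$ proves the second bound.

*Third bound.* If $T>1$, then (B.2) gives
$$
1-\frac1T\le\frac1j\sum_i\Big(\frac1{Y_i}-\frac1T\Big)\le\frac1j\sum_i\big(2\omega_i+Y_i^{-1}\mathbf 1\{Y_i<1/2\}\big).
$$
By the second bound, $\mathbb E(1-1/T)_+\le Cs^{-\varpi}$. Finally,
$$
(1-\rho_j)_+\le(1-1/T)_++\omega_j,\qquad(\rho_j-1)_+\le2(1-Y_j)_++\rho_j\mathbf 1\{\rho_j>2\}.
$$
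Taking expectations and using (B.3) completes the proof. ∎

## References

- Adamczak, R. (2011). On the Marchenko–Pastur and circular laws for some classes of random matrices with dependent entries. *Electron. J. Probab.* 16.
- Anatolyev, S. (2012). Inference in regression models with many regressors. *J. Econometrics* 170.
- Anatolyev, S. and Sølvsten, M. (2023). Testing many restrictions under heteroskedasticity. *J. Econometrics* 236.
- Anatolyev, S. and Yaskov, P. (2017). Asymptotics of diagonal elements of projection matrices under many instruments/regressors. *Econometric Theory* 33.
- Batson, J., Spielman, D. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41.
- Bloemendal, A., Erdős, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. *Electron. J. Probab.* 19.
- Calhoun, G. (2011). Hypothesis testing in linear regression when $k/n$ is large. *J. Econometrics* 165.
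- Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8.
- Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. *Ann. Statist.* 52.
- El Karoui, N. and Kösters, H. (2011). Geometric sensitivity of random matrix results. arXiv:1105.1404.
- Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
- Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.*
- Leeb, H. and Steinberger, L. (2019). Statistical inference with $F$-statistics when fitting simple models to high-dimensional data. arXiv:1902.04304.
- Letwin, B. (2026). The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.
- Lim, D., Min, P., Tan, J. H. W. and Wei, J. (2026). Honest inference for high-dimensional linear models. arXiv:2610.16503.
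- Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
- Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171.
- Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50.
- Rotar', V. I. (1979). Limit theorems for polylinear forms. *J. Multivariate Anal.* 9.
- Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41.
- Steinberger, L. (2016). The relative effects of dimensionality and multiplicity of hypotheses on the $F$-test in linear regression. *Electron. J. Stat.* 10, 2584–2640.
- Wang, S. and Cui, H. (2013). Generalized $F$ test for high dimensional linear regression coefficients. *J. Multivariate Anal.* 117.
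- Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. *Theory Probab. Appl.* 5.
- Xia, L., Feng, O. Y., Feng, Y., Xu, M. and Samworth, R. J. (2026). Is the regression $F$-test doubly robust? arXiv:2609.39905.
- Yaskov, P. (2016). Necessary and sufficient conditions for the Marchenko–Pastur theorem. *Electron. Commun. Probab.* 21.
- Zhong, P.-S. and Chen, S. X. (2011). Tests for high-dimensional regression coefficients with factorial designs. *J. Amer. Statist. Assoc.* 106.
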